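\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\LG}{\mathcal{L}^{\mathrm{G}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
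\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{A Poisson formula for Borel forms and Grassmannian polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rojas proved that the top Borel form on $\mathrm{SL}_n(\C)/\mathrm{SU}(n)$, integrated over a simplex with rank-one vertices, gives Goncharov's Grassmannian $n$-logarithm. We extend this identity to every Borel form on every $\mathrm{SL}_N(\C)/\mathrm{SU}(N)$ and to vertices of arbitrary ranks: the integral is the average, over random flags, of an explicit sum of Grassmannian $n$-logarithms. As a corollary, we find for every $N$ the least upper bound of the integrals of the Borel three-form. We also obtain a polylogarithmic formula for the Gelfand-MacPherson one-form of the $k$th component of the Pontryagin character, and prove that this form is not closed for any $k\geq2$. This answers a question of Rojas.
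\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Lobachevsky's formula expresses the volume of an ideal hyperbolic tetrahedron through the dilogarithm. Rojas \cite{Roj26}, answering a question of Goncharov \cite[\S7.4]{Gon05}, recently proved its analogue in weight $n$. His theorem concerns matrices of size exactly $n$ and simplices whose vertices all lie in the smallest boundary stratum. In this paper we remove both restrictions. We then use the comparison to study the differential forms of Gelfand and MacPherson \cite{GM82}.

\subsection{Borel forms on linear simplices}
Let $\cH_N=\mathrm{SL}_N(\C)/\mathrm{SU}(N)$ be the space of positive definite Hermitian forms on $\C^N$ up to scale. Its algebra of invariant differential forms is generated by the \textsf{Borel forms}
\[
\omega_n=2^{1-2n}\tr\bigl((H^{-1}\dd H)^{2n-1}\bigr),\qquad 2\leq n\leq N.
\]
Let $Q_0,\ldots,Q_{2n-1}$ be nonzero positive semidefinite forms with positive definite sum. The map $t\mapsto\sum t_jQ_j$ parametrises a simplex $C(Q_0,\ldots,Q_{2n-1})$ with vertices in the Satake compactification and interior in $\cH_N$. When $N=n$ and each $Q_j=|\ell_j|^2$ has rank one, \cite[Theorem 1]{Roj26} states that
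\begin{equation}\label{eqn:rojas}
\int_{C(|\ell_0|^2,\ldots,|\ell_{2n-1}|^2)}\omega_n=C_n\,\LG_n(\ell_0,\ldots,\ell_{2n-1}),
\qquad C_n=-\frac{2n-1}{4^{n-1}}\binom{2n-2}{n-1},
\end{equation}
where $\LG_n$ is the Grassmannian $n$-logarithm. For real configurations, Portner \cite{Por26} had identified the same integrals with those of Rossi and Willwacher. For $N=n$ and positive definite vertices, Rojas compares the integral with Goncharov's cocycle $\psi_n$ \cite[Theorem 2.4]{Roj26}. For general $N$ and positive definite vertices, the integral is the cocycle by which Hamida \cite{Ham00} describes the Borel regulator. Brown \cite{Bro23} proved convergence on Vorono\"{\i} cones of real quadratic forms.

To evaluate the integral in general, we use Goncharov's passage from flags to configurations \cite{Gon93}. Let $\ell=(\ell_{j,b})$, with $0\leq j\leq2n-1$ and $1\leq b\leq N$, be a family of linear forms on $\C^N$. For a multi-index $a=(a_0,\ldots,a_{2n-1})$ put
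\[
V_a=\{z\in\C^N\colon \ell_{j,b}(z)=0\text{ for all $j$ and all $b\leq a_j$}\}.
\]
Call $a$ \textsf{admissible} if $\sum a_j=N-n$, $\dim V_a=n$, and the $2n$ forms $\ell_{j,a_j+1}|_{V_a}$ are nonzero and span $V_a^*$. Set
\[
\cF_n(\ell)=\sum_{a\text{ admissible}}\LG_n\bigl(\ell_{0,a_0+1}|_{V_a},\ldots,\ell_{2n-1,a_{2n-1}+1}|_{V_a}\bigr).
\]
A \textsf{Gaussian form of covariance} $Q=\sum|\lambda_c|^2$ is the random linear form $\sum g_c\lambda_c$, where the $g_c$ are independent standard complex Gaussians. Its law depends only on $Q$.

\begin{introtheorem}[Theorem \ref{thm:main}]\label{thm:A}
Let $N\geq n\geq2$, and let $Q_0,\ldots,Q_{2n-1}$ be nonzero positive semidefinite forms on $\C^N$, of any ranks, with positive definite sum. Let the $\ell_{j,b}$ be independent Gaussian forms, with $\ell_{j,b}$ of covariance $Q_j$. Then
\[
\int_{C(Q_0,\ldots,Q_{2n-1})}\omega_n=C_n\,\E\bigl[\cF_n(\ell)\bigr],
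\]
and the integral converges absolutely.
\end{introtheorem}

If $Q_j$ is positive definite, the flag defined by $\ell_{j,1},\ldots,\ell_{j,N}$ is distributed according to the harmonic measure of $Q_j$. Thus Hamida's cocycle equals, as a cochain, the Poisson transform of $C_n\cF_n$. If $N=n$ and all ranks are one, then $\cF_n(\ell)$ is almost surely constant and the formula is \eqref{eqn:rojas}, which is an input to our proof.

Theorem \ref{thm:A} reduces the search for the largest simplices to a question about flags. Call $\ell$ \textsf{generic} if the forms $\ell_{j,b}$ with $b\leq a_j$ are independent whenever $\sum a_j\leq N$. Let $\|\cF_n\|$ and $\|\LG_n\|$ be the suprema of the absolute values over generic arguments, and let $v_3=1.0149\ldots$ be the volume of the regular ideal tetrahedron.

\begin{introtheorem}[Theorem \ref{thm:sup}]\label{thm:B}
The supremum of $\left|\int_C\omega_n\right|$ over all simplices $C$ as in Theorem \ref{thm:A} is $|C_n|\,\|\cF_n\|$. It equals $|C_n|\,\|\LG_n\|$ when $N=n$, and it equals $\frac14N(N^2-1)\,v_3$ when $n=2$.
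\end{introtheorem}

The maximum of $|\cF_2|$ was found by Bucher, Burger and Iozzi \cite{BBI18}, who showed that it computes the Gromov norm of the Borel class. Linear simplices therefore realise this norm for every $N$. We do not determine $\|\cF_n\|$ for $n\geq3$.

\subsection{Gelfand-MacPherson forms}
Let $n=2k$. Integrating the invariant representative of the Pontryagin character $\mathrm{ph}_k$ over the torus orbits in $\mathrm{Gr}(n,\R^{2n})$ gives a one-form $\widehat P$ on generic configurations of $2n$ real hyperplanes in $\mathbf P^{n-1}$ \cite{GM82}. For $k=1$ it is a multiple of the differential of the Rogers dilogarithm. Rojas \cite[Theorem 3]{Roj26} writes $\widehat P$ as a simplex integral. He leaves open whether it is polylogarithmic for $k\geq2$, and ends his paper by asking whether it is closed. We answer both questions.

\begin{introtheorem}[Theorems \ref{thm:GM} and \ref{thm:notclosed}]\label{thm:C}
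Let $n=2k$. Up to the sign given by the orientation of the orbits,
\[
\widehat P=\frac{2}{(n-1)!\,(2\pi)^n}\sum_{I\sqcup J}\sgn(I,J)\,\Lambda(I;J)\,\dd\log|\Delta_I|.
\]
Here the sum is over ordered splittings of the hyperplanes into two sets of size $n$, the $\Delta_I$ are Pl\"ucker coordinates, and $\Lambda(I;J)$ is the single-valued Aomoto period \eqref{eqn:aomoto}. The coefficients are locally polylogarithmic. If $k\geq2$, then $\widehat P$ is not closed on any nonempty open set.
\end{introtheorem}

In particular, the description in \cite[\S1.2]{Gon13} of a real Grassmannian polylogarithm through its Gelfand-MacPherson differential cannot be applied to $\widehat P$ beyond weight two.

\subsection{The cone transform}
The proof of Theorem \ref{thm:A} treats one vertex $Q$ at a time. Integrating $\omega_n$ along the rays $H+sQ$ gives a form of degree $2n-2$, which we call the cone transform. The main new ingredient is the following fact, which makes Furstenberg's Poisson formula \cite{Fur63} available on every boundary component.

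\begin{introtheorem}[Theorem \ref{thm:harmonic}]\label{thm:D}
As $Q$ ranges over the positive semidefinite forms of rank $r$ with a given kernel, the cone transform of $\omega_n$ at a fixed point $H$ is a bounded harmonic function on $\cH_r$.
\end{introtheorem}

This does not extend to all products of Borel forms: it fails for the volume form of $\cH_N$ when $N\geq3$ (Remark \ref{rem:volume}).

\subsection*{Notation}
Throughout, $n\geq2$, $m=2n-1$ and $\ii=\sqrt{-1}$. A Hermitian matrix $H$ is identified with the form $z^*Hz$. The simplex $\Delta^m$ is oriented by $\dd t_1\wedge\cdots\wedge\dd t_m$. Products of matrices of differential forms use the wedge product.

\section{The cone transform: an application of Furstenberg's Poisson formula}

\subsection{The trace form}
If $A$ is a $d\times d$ matrix of one-forms, then
\begin{equation}\label{eqn:AL}
\tr A^{2j}=0\quad(j\geq1),\qquad A^{2d}=0.
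\end{equation}
The first identity is graded cyclicity of the trace. The second is the Amitsur-Levitzki theorem \cite{Ros76}.

Write $\beta=\tr((H^{-1}\dd H)^m)=2^m\omega_n$. This form is independent of the basis, additive on block diagonal matrices, and zero on $1\times1$ matrices. By \eqref{eqn:AL}, it does not change when $H$ is multiplied by a positive function. For arbitrary positive semidefinite forms on a space $V$, set
\[
\cI_V(Q_0,\ldots,Q_m)=\int_{\Delta^m}\beta,\qquad H=\sum t_jQ_j,
\]
where $H$ is regarded as a form on $V/\bigcap\ker Q_j$. Convergence is proved below. The integral is skew-symmetric and is unchanged by rescaling a vertex. It vanishes if some $Q_j$ is zero, since $\beta$ is then pulled back from $\Delta^{m-1}$.

Suppose that $\sum Q_j$ is positive definite. Write $Q_j=M_j^*M_j$ with $M_j\colon V\to W_j$, and let $M\colon V\to\bigoplus W_j$ have components $M_j$. Let $T$ act on $W_j$ by $t_j$, so that $H=M^*TM$. Put
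\[
\Pi=T^{1/2}MH^{-1}M^*T^{1/2},\quad\Pi^\perp=1-\Pi,\quad\theta=T^{-1}\dd T,\quad\alpha=\Pi^\perp\theta\Pi,\quad\alpha^*=\Pi\theta\Pi^\perp.
\]
Thus $\Pi$ is the orthogonal projection onto $T^{1/2}MV$. Since $\theta^2=0$, we have
\begin{equation}\label{eqn:projector}
\beta=\tr\bigl((\Pi\theta\Pi)^m\bigr),\qquad(\Pi\theta\Pi)^2=-\alpha^*\alpha,\qquad\dd\Pi=\tfrac12(\alpha+\alpha^*).
\end{equation}
In the chart $t_0=1$, $t_j=e^{s_j}$, write $\beta=\rho(s)\,\dd s_1\wedge\cdots\wedge\dd s_m$.

\begin{proposition}\label{prop:absolute}
If $\dim V\leq N$, then $\int_{\R^m}|\rho|\,\dd s$ is bounded by a constant depending only on $n$ and $N$.
\end{proposition}

\begin{proof}
Let $g$ be the Hessian of $\log\det H$ in the variables $s$. From $\dd\log\det H=\tr(\Pi\theta)$ and \eqref{eqn:projector} we get $g(\xi,\xi)=\|\alpha(\xi)\|^2$, in the Hilbert-Schmidt norm. Choose an orthonormal basis $\xi_1,\ldots,\xi_m$ of $\R^m$ diagonalising $g$, with eigenvalues $\lambda_1^2\leq\cdots\leq\lambda_m^2$. The contraction of $\beta$ with $\xi_m$ is $\pm m\tr(\theta(\xi_m)(\alpha^*\alpha)^{n-1})$, and $\theta(\xi_m)$ has operator norm at most one. Hence
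\[
|\rho|\leq m!\,N\,\lambda_1\cdots\lambda_{m-1}\leq m!\,N\,(\det g)^{(m-1)/2m}.
\]
It suffices to bound $\int(\det g)^\tau\dd s$ for a fixed $0<\tau<1$.

By Cauchy-Binet, $\det H=\sum c_\mu e^{\langle\mu,s\rangle}$ with $\mu\in\{0,\ldots,N\}^m$ and $c_\mu\geq0$. So $g$ is the covariance matrix of $\mu$ for the probabilities $p_\mu=c_\mu e^{\langle\mu,s\rangle}/\det H$. Applying Cauchy-Binet to the matrix of second moments of $(1,\mu)$ gives
\begin{equation}\label{eqn:detg}
\det g=\sum_{\{\mu_0,\ldots,\mu_m\}}\det(\mu_1-\mu_0,\ldots,\mu_m-\mu_0)^2\,p_{\mu_0}\cdots p_{\mu_m}.
\end{equation}
The number of terms and the determinants are bounded in terms of $n$ and $N$, and $x\mapsto x^\tau$ is subadditive. For a nonzero term, $y_i=\log(p_{\mu_i}/p_{\mu_0})$ is an affine change of variables whose Jacobian is a nonzero integer. Since $\sum_ip_{\mu_i}\leq1$, we obtain
\[
\int(p_{\mu_0}\cdots p_{\mu_m})^\tau\dd s\leq\int_{\R^m}\left(\frac{e^{y_1+\cdots+y_m}}{(1+\sum e^{y_i})^{m+1}}\right)^{\tau}\dd y=\frac{\Gamma(\tau)^{m+1}}{\Gamma((m+1)\tau)}.\qedhere
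\]
\end{proof}

\subsection{Harmonicity}
Let $Q$ be positive semidefinite on $V$. The \textsf{cone transform} is the following $(m-1)$-form on the cone of positive definite forms $H$:
\[
\kappa^V_Q=\int_0^\infty\tr\bigl(R_sQ(R_s\,\dd H)^{m-1}\bigr)\,\dd s,\qquad R_s=(H+sQ)^{-1}.
\]
The integral of $\beta$ along the rays $H+sQ$ is $m\kappa_Q^V$. In a basis in which $H=1$ and $Q=\operatorname{diag}(q_i)$, we have
\begin{equation}\label{eqn:kappa}
\kappa_Q^V=\sum_{i_1,\ldots,i_{m-1}}\left(\int_0^\infty\frac{q_{i_1}\,\dd s}{(1+sq_{i_1})^2\prod_{b\geq2}(1+sq_{i_b})}\right)\dd H_{i_1i_2}\wedge\cdots\wedge\dd H_{i_{m-1}i_1}.
\end{equation}
Every coefficient lies in $[0,1]$, and is unchanged by rescaling $Q$.

\begin{theorem}\label{thm:harmonic}
Fix $H$ and a surjection $M\colon V\to\C^r$. The vector-valued function $Y\mapsto\kappa^V_{M^*YM}$ on $\cH_r$ is bounded and is annihilated by the Laplace-Beltrami operator.
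\end{theorem}

\begin{proof}
Boundedness follows from \eqref{eqn:kappa}. Replacing $M$ by $Y^{1/2}M$, we need only compute the Laplacian at $Y=1$. There it is
\[
Lf=\sum_X\frac{\dd^2}{\dd\tau^2}f(e^{\tau X})\Big|_{\tau=0},
\]
where $X$ runs over an orthonormal basis of the Hermitian $r\times r$ matrices. Such a basis satisfies $\sum_XXZX=\tr(Z)\cdot1$ for every matrix $Z$. With $Q=M^*M$, put
\[
R=(H+Q)^{-1},\quad A=R\,\dd H,\quad B=RQ,\quad x_k=\tr(BA^k),\quad y_{ij}=\tr(BA^iBA^j).
\]
Then $\kappa_Q^V=\int_0^\infty x_{m-1}(sQ)\,\dd s/s$. Let $\delta$ be the derivative along $Q\mapsto e^\tau Q$. We will show that
\begin{equation}\label{eqn:total}
Lx_{m-1}=\delta\Bigl(r\,x_{m-1}-\sum_{\substack{0\leq k\leq m-1\\k\text{ even}}}x_kx_{m-1-k}\Bigr).
\end{equation}

We first apply $L$ to $\phi=\frac1m\tr A^m$. Put $X'=M^*XM$ and $X''=M^*X^2M$. Along $Y=e^{\tau X}$, the matrix $A$ is multiplied on the left by
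\[
1-\tau RX'+\tau^2\bigl(RX'RX'-\tfrac12RX''\bigr)+O(\tau^3).
\]
Since $m$ is odd, cyclic rotations introduce no signs, and the second derivative of $\phi$ is
\[
2\tr(RX'RX'A^m)-\tr(RX''A^m)+\sum_{k=1}^{m-1}\tr(RX'A^kRX'A^{m-k}).
\]
We have $\sum_XX'ZX'=\tr(ZQ)\,Q$ and $\sum_XX''=rQ$. Summing over $X$ therefore gives
\begin{equation}\label{eqn:Lphi}
L\phi=-r\,x_m+\sum_{k=0}^mx_kx_{m-k}=-r\,x_m+2\sum_{k\text{ even}}x_kx_{m-k}.
\end{equation}

Next let $\iota$ be contraction with the Euler vector field in $H$. It is an odd derivation commuting with $L$, and $\iota A=RH=1-B$. By \eqref{eqn:AL}, $\iota\phi=-x_{m-1}$. From $\delta A=-BA$ and $\delta B=B-B^2$ we find
\[
\delta x_l=x_l-\sum_{i+j=l}y_{ij},\qquad\text{while}\qquad\iota x_{l+1}=\sum_{i+j=l}(-1)^i(x_l-y_{ij}).
\]
Now use $y_{ij}=(-1)^{ij}y_{ji}$. If $l$ is odd, the terms $(i,j)$ and $(j,i)$ of the last sum cancel, so $\iota x_{l+1}=0$. If $l$ is even, the $y_{ij}$ with $i$ odd sum to zero, so $\iota x_{l+1}=\delta x_l$. Also $\iota x_0=0$. Applying $-\iota$ to \eqref{eqn:Lphi} yields
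\[
Lx_{m-1}=r\,\delta x_{m-1}-2\sum_{k\text{ even}}x_k\,\delta x_{m-1-k},
\]
which is \eqref{eqn:total}.

Finally, replace $Q$ by $sQ$ and integrate against $\dd s/s$. We may differentiate under the integral sign. Indeed, $R_sM^*=H^{-1}M^*(1+sYMH^{-1}M^*)^{-1}$, so that $R_sQR_s=O(s^{-2})$ and $R_s=O(1)$ as $s\to\infty$, together with their $Y$-derivatives and locally uniformly in $Y$. It also follows that $x_0(sQ)$ is bounded and that, for $k\geq1$, $x_k(sQ)$ tends to zero as $s\to0$ and as $s\to\infty$. The boundary terms from \eqref{eqn:total} therefore vanish.
\end{proof}

\subsection{Boundary values}
For a subspace $V'\subset V$, we pull back $\kappa^{V'}_Q$ by the restriction map $H\mapsto H|_{V'}$ without changing notation.

\begin{proposition}\label{prop:cone}
Let $Q$ be positive semidefinite on $V$, let $\ell_1,\ell_2,\ldots$ be independent Gaussian forms of covariance $Q$, and put $V_a=\bigcap_{b\leq a}\ker\ell_b$. Then
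\[
\kappa_Q^V=\E\Bigl[\sum_{a\geq0}\kappa^{V_a}_{|\ell_{a+1}|^2}\Bigr].
\]
\end{proposition}

\begin{proof}
Let $r$ be the rank of $Q$. The terms with $a\geq r$ vanish almost surely. We first show that for any linearly independent $\ell_1,\ldots,\ell_r$, the forms $Q_\varepsilon=\sum_b\varepsilon^b|\ell_b|^2$ satisfy
\begin{equation}\label{eqn:limit}
\lim_{\varepsilon\to0^+}\kappa^V_{Q_\varepsilon}=\sum_{a=0}^{r-1}\kappa^{V_a}_{|\ell_{a+1}|^2}.
\end{equation}
Fix $H$, and let $e_i$ be an $H$-orthonormal eigenbasis of $Q_\varepsilon$ with decreasing eigenvalues $q_i$. By the min-max principle, $q_i\asymp\varepsilon^i$ for $i\leq r$, and $q_i=0$ for $i>r$. Since $\varepsilon^b|\ell_b(e_i)|^2\leq q_i$, we have $\ell_b(e_i)\to0$ for $b<i$. Along a subsequence the eigenbasis converges, and in the limit $V_a$ is spanned by the $e_i$ with $i>a$.

Consider a coefficient in \eqref{eqn:kappa} with $i_1=a+1\leq r$, and substitute $\sigma=sq_{i_1}$. If some $i_b<i_1$, the coefficient tends to zero. Otherwise the factors with $i_b>i_1$ tend to one, and the limit is the corresponding coefficient of $\kappa^{V_a}_{|\ell_{a+1}|^2}$. This proves \eqref{eqn:limit}.

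Furstenberg's theorem \cite[\S4]{Fur63} states that a bounded solution $f$ of the Laplace equation on a symmetric space $G/K$ of noncompact type satisfies $f(K)=\int_Kf(kgK)\,\dd k$ for every $g\in G$. Write $Q=M^*M$ with $M\colon V\to\C^r$, and put $Y_\varepsilon=\operatorname{diag}(\varepsilon,\ldots,\varepsilon^r)$. By Theorem \ref{thm:harmonic},
\[
\kappa^V_Q=\int_{\mathrm U(r)}\kappa^V_{M^*U^*Y_\varepsilon UM}\,\dd U.
\]
Let $\varepsilon\to0$, using dominated convergence and \eqref{eqn:limit} for the rows of $UM$. The right-hand side of \eqref{eqn:limit} depends only on the flag $V=V_0\supset\cdots\supset V_r=\ker Q$. The flag given by the rows of $UM$ and the Gaussian flag have the same law, because both laws are invariant under the transitive action of $\mathrm U(r)$.
\end{proof}

\section{The Grassmannian $n$-logarithm on random flags}

\subsection{Setting}
Let $\ell_0,\ldots,\ell_m$ be nonzero linear forms on an $n$-dimensional space $V$, and put $u_j=\log|\ell_j/\ell_0|^2$. In the normalisation of \cite[Definition 2.1]{Roj26},
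\begin{equation}\label{eqn:LG}
\LG_n(\ell_0,\ldots,\ell_m)=\frac{(-1)^n}{2(2\pi\ii)^{n-1}}\binom{2n-2}{n-1}^{-1}\int_{\mathbf P(V)}u_1\,\dd u_2\wedge\cdots\wedge\dd u_m.
\end{equation}
This function is skew-symmetric, depends only on the hyperplanes $\ker\ell_j$, and is real analytic on generic configurations \cite{Gon05}. For $n=2$ it is $\pm\ii$ times the volume of the corresponding ideal tetrahedron. Rojas's identity \eqref{eqn:rojas} holds whenever the $\ell_j$ span $V^*$.

\begin{lemma}\label{lem:vanishing}
The integral $\cI_V(Q_0,\ldots,Q_m)$ vanishes in each of the following cases.
\begin{enumerate}
\item $Q_0=|\ell|^2$, and $\ell$ is not identically zero on $\bigcap_{j\geq1}\ker Q_j$.
\item All $Q_j$ have rank one, their sum is positive definite, and $\dim V\neq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $z\in\bigcap_{j\geq1}\ker Q_j$ with $\ell(z)\neq0$. Then $H$ is block diagonal on $\C z\oplus\ker\ell$. The first block has size one, and on the second the vertex $Q_0$ is zero.

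(2) If $\dim V<n$, then $\beta=0$ by \eqref{eqn:AL}. If $\dim V>n$, take $W_j=\C$, so that $\Pi^\perp$ has rank less than $n$. Then $\tr((\Pi^\perp\theta)^m)=0$ by \eqref{eqn:AL}. Expand $\tr((\theta-\Pi\theta)^m)$. Every term other than $-\tr((\Pi\theta)^m)$ has two cyclically adjacent factors $\theta$, and so vanishes. Hence $\beta=0$.
\end{proof}

\subsection{Replacing one vertex}

\begin{proposition}\label{prop:vertex}
Let $Q_0,\ldots,Q_m$ be any positive semidefinite forms on $V$. Let $\ell_b$ and $V_a$ be as in Proposition \ref{prop:cone}, with $Q=Q_0$. Then
\begin{equation}\label{eqn:vertex}
\cI_V(Q_0,\ldots,Q_m)=\E\Bigl[\sum_{a\geq0}\cI_{V_a}\bigl(|\ell_{a+1}|^2,Q_1,\ldots,Q_m\bigr)\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
The common kernel of the $Q_j$ lies in every $V_a$, so we may assume that it is zero. Put $Z=\bigcap_{j\geq1}\ker Q_j$.

Suppose first that $Z=0$. Integrate the identity of Proposition \ref{prop:cone} over the face $H=\sum_{j\geq1}t_jQ_j$. Up to a common factor $\pm m$, this gives the two sides of \eqref{eqn:vertex}. Proposition \ref{prop:absolute} justifies both the integration along rays and the exchange of the integral with the expectation.

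Now let $d=\dim Z>0$. The form $Q_0$ is positive definite on $Z$, and we let $Z'$ be the $Q_0$-orthogonal complement of $Z$. On $Z\oplus Z'$ the form $H$ is block diagonal with first block $t_0Q_0|_Z$, so $\cI_V=\cI_{Z'}$. The first case applies to $Z'$, and it remains to compare the right-hand sides.

Almost surely, $\ell_1|_Z,\ldots,\ell_d|_Z$ are linearly independent. The terms of \eqref{eqn:vertex} with $a<d$ then vanish by Lemma \ref{lem:vanishing}(1). For $a\geq d$, projection along $Z$ identifies $V_a$ with a subspace $V'_{a-d}\subset Z'$ and preserves $Q_1,\ldots,Q_m$. The subspaces $V'_b$ form a complete flag from $Z'$ down to $\ker Q_0$. Its law is invariant under the unitary group of $Q_0$ on $Z'/\ker Q_0$, so it is the law of the Gaussian flag of $Q_0|_{Z'}$. Each term depends only on the flag. The right-hand sides for $V$ and $Z'$ are therefore equal.
\end{proof}

\subsection{The Poisson formula}

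\begin{theorem}\label{thm:main}
In the notation of Theorem \ref{thm:A}, the integral of $\omega_n$ over $C(Q_0,\ldots,Q_m)$ converges absolutely and equals $C_n\,\E[\cF_n(\ell)]$.
\end{theorem}

\begin{proof}
Convergence is Proposition \ref{prop:absolute}. The restriction of a Gaussian form to a subspace is Gaussian, with the restricted covariance. By skew-symmetry, we may therefore apply Proposition \ref{prop:vertex} to each vertex in turn. All terms are bounded by Proposition \ref{prop:absolute}, and we obtain
\begin{equation}\label{eqn:iterated}
\cI_{\C^N}(Q_0,\ldots,Q_m)=\E\Bigl[\sum_{0\leq a_j<N}\cI_{V_a}\bigl(|\ell_{0,a_0+1}|^2,\ldots,|\ell_{m,a_m+1}|^2\bigr)\Bigr].
\end{equation}
We claim that, almost surely, only admissible $a$ contribute.

Let $L_j$ be the annihilator of $\ker Q_j$. The form $\ell_{j,b}$ has a density on $L_j$ and is independent of the other forms. So the following holds almost surely: if $\ell_{j,b}$ lies in the span of some of the other forms, then all of $L_j$ lies in that span.

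Consider a nonzero term of \eqref{eqn:iterated}. All the restrictions $\ell_{j,a_j+1}|_{V_a}$ are nonzero. If the forms defining $V_a$ were linearly dependent, their span would contain some $L_j$, and $\ell_{j,a_j+1}$ would vanish on $V_a$. Hence $\dim V_a=N-\sum a_j$.

Suppose that the restrictions have a common zero $z\neq0$ in $V_a$. Choose $j$ with $Q_j(z)\neq0$. All the forms $\ell_{i,b}$ with $b\leq a_i+1$ vanish at $z$, so their span does not contain $L_j$. Consequently $\ell_{j,a_j+1}|_{V_a}$ is not in the span of the other restrictions, and the term vanishes by Lemma \ref{lem:vanishing}(1). Thus the restrictions span $V_a^*$. By Lemma \ref{lem:vanishing}(2), $\dim V_a=n$, and $a$ is admissible.

Evaluating each admissible term by \eqref{eqn:rojas} and dividing by $2^m$ proves the theorem.
\end{proof}

\subsection{The largest simplices}

\begin{theorem}\label{thm:sup}
Let $\ell$ be generic and put $Q_j^\varepsilon=\sum_b\varepsilon^b|\ell_{j,b}|^2$. Then
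\begin{equation}\label{eqn:boundary}
\lim_{\varepsilon\to0^+}\int_{C(Q_0^\varepsilon,\ldots,Q_m^\varepsilon)}\omega_n=C_n\,\cF_n(\ell).
\end{equation}
Moreover,
\begin{equation}\label{eqn:sup}
\sup_C\left|\int_C\omega_n\right|=|C_n|\,\|\cF_n\|\leq|C_n|\binom{N+n-1}{2n-1}\|\LG_n\|.
\end{equation}
The inequality is an equality if $N=n$ or $n=2$. For $n=2$ the common value is $\frac14N(N^2-1)v_3$.
\end{theorem}

\begin{proof}
The function $\cF_n$ is bounded, by Proposition \ref{prop:absolute} and \eqref{eqn:rojas}. On generic arguments it depends only on the flags and is continuous. Gaussian forms of covariance $Q_j^\varepsilon$ can be written as $\sum_c\varepsilon^{c/2}g_{bc}\ell_{j,c}$. The leading principal minors of $(g_{bc})$ are almost surely nonzero, so the Gaussian flag tends to the flag of $\ell_{j,1},\ldots,\ell_{j,N}$. Theorem \ref{thm:main} and dominated convergence give \eqref{eqn:boundary}.

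For positive definite vertices the Gaussian forms are almost surely generic, so $|\int_C\omega_n|\leq|C_n|\,\|\cF_n\|$. For arbitrary vertices we use the truncation from \cite[Theorem 2.8]{Roj26}: the positive definite forms $Q_j+\varepsilon\sum_iQ_i$ span subsimplices that exhaust $C$. Absolute convergence gives the same bound. Together with \eqref{eqn:boundary}, this proves the equality in \eqref{eqn:sup}. The inequality comes from counting the multi-indices with sum $N-n$. If $N=n$ there is only one.

For $n=2$ we use the Veronese flags, as in \cite{BBI18}. Identify $\C^N$ with the polynomials $p$ of degree less than $N$. Choose distinct points $z_0,\ldots,z_3\in\C$ and put $\ell_{j,b}(p)=p^{(b-1)}(z_j)$. This family is generic by Hermite interpolation. The space $V_a$ consists of the products $q(z)\prod(z-z_j)^{a_j}$ with $\deg q\leq1$, and on it $\ell_{j,a_j+1}$ is a nonzero multiple of $q(z_j)$. So all $\binom{N+1}3$ terms of $\cF_2$ equal $\LG_2(z_0,\ldots,z_3)$. Finally, $|C_2|=\frac32$, and $\|\LG_2\|=v_3$ is attained at a regular ideal tetrahedron.
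\end{proof}

\begin{remark}\label{rem:volume}
Theorem \ref{thm:harmonic} fails for the volume form of $\cH_N$ when $N\geq3$. This form is $\det(H)^{-N}\iota_H\mathrm{vol}$, where $\mathrm{vol}$ is the Lebesgue volume form on Hermitian matrices. Its integral along the rays $1+sQ$ is
\[
\psi(Q)\,\iota_Q\iota_1\mathrm{vol},\qquad\psi(Q)=\int_0^\infty\det(1+sQ)^{-N}\dd s.
\]
Take $Q=Y\oplus0$ with $Y$ of size two. The linear map $Y\mapsto\iota_Q\iota_1\mathrm{vol}$ is injective, so $\psi(Q)\tr Y$ is one of the components. This function is $\mathrm U(2)$-invariant. It equals $2/(2N-1)$ at $Y=1$ and tends to $1/(N-1)$ as $Y$ approaches rank one. By the maximum principle it is not harmonic.
\end{remark}

\section{Gelfand-MacPherson forms}

We now vary the vertices. Let $\cX$ be the space of complex $2n\times n$ matrices $M$, with rows $\ell_0,\ldots,\ell_m$, all of whose maximal minors $\Delta_I$ are nonzero. We regard $\LG_n$ as a function on $\cX$. Complex conjugation changes the orientation of $\mathbf{CP}^{n-1}$ by $(-1)^{n-1}$, so
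\begin{equation}\label{eqn:conj}
\LG_n(\overline M)=-\LG_n(M)\qquad\text{for even }n.
\end{equation}

\subsection{The one-form as a derivative}
Let $n=2k$, and let $\Theta=\Pi\,\dd\Pi\,\dd\Pi$ be the curvature of the tautological bundle on $\mathrm{Gr}(n,\R^{2n})$. The invariant representative of $\mathrm{ph}_k$ is $\pm\tr(\Theta^n)/(n!\,(2\pi)^n)$. The \textsf{Gelfand-MacPherson one-form} $\widehat P$ is its integral over the orbits of the real diagonal torus. This is $2^m$ times the integral over the positive orbit $s\mapsto T^{1/2}M\R^n$; see \cite[\S3]{Roj26}. We pull $\widehat P$ back from the configuration space to $\cX(\R)$.

\begin{proposition}\label{prop:derivative}
On $\cX(\R)$ we have
\[
\widehat P=\pm\frac{4}{(n-1)!\,(2\pi)^n}\binom{2n-2}{n-1}\,\partial\LG_n.
\]
\end{proposition}

\begin{proof}
Let $\xi$ be a tangent vector to $\cX$. At fixed $s$, the holomorphic derivative $\nu=\partial_\xi\Pi$ satisfies $\nu=\Pi^\perp\nu\Pi$, and $\overline\partial_\xi\Pi=\nu^*$. Along the orbit, \eqref{eqn:projector} gives $\Theta=\frac14\alpha^*\alpha$ and $\iota_\xi\Theta=\frac12(\nu^*\alpha-\alpha^*\nu)$. Differentiating $\beta=\tr((\Pi\theta)^m)$ and using \eqref{eqn:projector} gives
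\[
\partial_\xi\beta=(-1)^{n-1}m\tr\bigl(\alpha^*\nu(\alpha^*\alpha)^{n-1}\bigr),\qquad
\overline\partial_\xi\beta=(-1)^{n-1}m\tr\bigl(\nu^*\alpha(\alpha^*\alpha)^{n-1}\bigr).
\]
Therefore, on the orbit,
\begin{equation}\label{eqn:pointwise}
\iota_\xi\tr(\Theta^n)=\frac{(-1)^nn}{2^mm}\,(\partial_\xi-\overline\partial_\xi)\beta.
\end{equation}

These formulas bound the derivatives of $\rho$ by a constant times $\|\nu\|(\det g)^{1/2}$. Now $\|\nu\|^2=\partial_\xi\overline\partial_\xi\log\det H$ is the variance of $\partial_\xi\log\Delta_I$ for the weights $|\Delta_I|^2\prod_{i\in I}t_i/\det H$, so it is bounded independently of $s$. By \eqref{eqn:detg}, $\det g$ changes by a bounded factor as $M$ ranges over a compact subset of $\cX$. Its square root is integrable by the proof of Proposition \ref{prop:absolute}. We may thus differentiate $\int\beta$ under the integral sign.

Integrate \eqref{eqn:pointwise} over $s$. By \eqref{eqn:rojas}, $\int\beta=-2m\binom{2n-2}{n-1}\LG_n$. By \eqref{eqn:conj}, $\LG_n$ vanishes on $\cX(\R)$, so that $(\partial-\overline\partial)\LG_n=2\,\partial\LG_n$ there. The formula follows.
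\end{proof}

For $k=1$ this gives $\pm\frac2{\pi^2}$ times the differential of the Rogers dilogarithm, in agreement with \cite{Roj26}.

\subsection{Single-valued Aomoto periods}
For an ordered set of indices $I=(i_0,\ldots,i_w)$ put $\eta_I=\bigwedge_{b=1}^w\dd\log(\ell_{i_b}/\ell_{i_0})$. This form is alternating in the indices. Let $S,I,J$ be disjoint, with $|I|=|J|=w+1$ and $|S|=n-1-w$. The forms indexed by $S$ cut out a subspace $h_S\cong\mathbf{CP}^w$ of $\mathbf{CP}^{n-1}$. Define
\begin{equation}\label{eqn:aomoto}
\Lambda(S\mid I;J)=(2\pi\ii)^{-w}\int_{h_S}\eta_I\wedge\overline\eta_J,\qquad\Lambda(I;J)=\Lambda(\emptyset\mid I;J).
\end{equation}
These absolutely convergent integrals are single-valued periods in the sense of Brown and Dupont \cite{BD21}. We call $w$ the \textsf{weight}. In weight zero $\Lambda=1$. In weight one, $\Lambda=\pm\log|\mathrm{cr}|^2$, where $\mathrm{cr}$ is the cross-ratio of the four points on the line $h_S$.

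The next lemma is the single-valued form of Aomoto's differential equation \cite{Aom82}. We write $Si$ for $S\cup\{i\}$. The signs depend only on the indices and will not be needed.

\begin{lemma}\label{lem:aomoto}
For $w\geq1$, the function $\Lambda(S\mid I;J)$ is smooth on $\cX$, and
\begin{align*}
\overline\partial\Lambda(S\mid I;J)&=\sum_{i\in I,\,j\in J}\pm\Lambda(Si\mid I\setminus i;J\setminus j)\,\dd\log\overline{\Delta}_{Si\cup(J\setminus j)},\\
\partial\Lambda(S\mid I;J)&=\sum_{i\in I,\,j\in J}\pm\Lambda(Sj\mid I\setminus i;J\setminus j)\,\dd\log\Delta_{Sj\cup(I\setminus i)}.
\end{align*}
\end{lemma}

\begin{proof}
Consider $\eta_I\wedge\overline\eta_J$ on the total space of the bundle $h_S\to\cX$. Near any point, the linear forms that vanish there can be taken as some of the fibre coordinates. In each such coordinate $z$, the form has at most one singular factor, either $\dd z/z$ or $\dd\overline z/\overline z$. A partition of unity shows that the fibre integral is smooth. By the Poincar\'e-Lelong formula, the differential of the current $\eta_I\wedge\overline\eta_J$ is
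\[
2\pi\ii\sum_{i\in I}\pm[h_{Si}]\wedge\eta_{I\setminus i}\wedge\overline\eta_J+2\pi\ii\sum_{j\in J}\pm[h_{Sj}]\wedge\eta_I\wedge\overline\eta_{J\setminus j}.
\]

On $h_{Si}$ there is a linear relation $\sum_{j\in J}c_j\ell_j=0$ with $c_j=\pm\Delta_{Si\cup(J\setminus j)}$. The map $(c_j\ell_j)_{j\in J}$ takes values in a fixed hyperplane of $\mathbf{CP}^w$. Hence the holomorphic $w$-form obtained from $\eta_J$ by replacing each $\ell_j$ with $c_j\ell_j$ is zero. Expanding it gives
\[
\eta_J=\sum_{j\in J}\pm\,\dd\log c_j\wedge\eta_{J\setminus j}\qquad\text{on }h_{Si},
\]
modulo terms with at least two differentials from the base. Those terms have zero fibre integral. So the first sum of currents pushes forward to the stated formula for $\overline\partial\Lambda$, and by symmetry the second gives $\partial\Lambda$.
\end{proof}

The following formula has the same shape as the one by which Goncharov \cite{Gon13} defines his multivalued Grassmannian polylogarithm.

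\begin{theorem}\label{thm:GM}
For every $n\geq2$,
\begin{equation}\label{eqn:dL}
\partial\LG_n=\frac12\binom{2n-2}{n-1}^{-1}\sum_{I\sqcup J}\sgn(I,J)\,\Lambda(I;J)\,\dd\log\Delta_I.
\end{equation}
For even $n$, the formula for $\widehat P$ in Theorem \ref{thm:C} holds. Locally on $\cX(\R)$, each $\Lambda(I;J)$ is a linear combination of multiple polylogarithms of weight at most $n-1$ with rational arguments.
\end{theorem}

\begin{proof}
The variations $\ell_i\mapsto\ell_i+\varepsilon\ell_j$ with $i\neq j$ span the tangent space of $\cX$. Both sides of \eqref{eqn:dL} are skew-symmetric, so it suffices to consider $\ell_1\mapsto\ell_1+\varepsilon\ell_0$. As a function of $\varepsilon$, the integral in \eqref{eqn:LG} is the logarithmic potential of a finite measure. Its derivative $\partial_\varepsilon$ is the Cauchy transform, which at $\varepsilon=0$ equals
\[
\int\frac{\ell_0}{\ell_1}\,\dd u_2\wedge\cdots\wedge\dd u_m=\sum_{I'\sqcup J'}\sgn(I',J')\int\frac{\ell_0}{\ell_1}\,\eta_{0I'}\wedge\overline\eta_{0J'}.
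\]
Here $I'\sqcup J'=\{2,\ldots,m\}$ and $|I'|=|J'|=n-1$. On $\mathbf{CP}^{n-1}$, the form $\eta_I$ is $\Delta_I/\prod_{i\in I}\ell_i$ times the standard projective volume form. Therefore
\[
\frac{\ell_0}{\ell_1}\,\eta_{0I'}=\frac{\Delta_{0I'}}{\Delta_{1I'}}\,\eta_{1I'}=(\partial_\varepsilon\log\Delta_{1I'})\,\eta_{1I'}.
\]
In particular the Cauchy transform is continuous near $\varepsilon=0$, so the differentiation is valid pointwise. The $\Delta_{1I'}$ are the only minors that vary, and $\sgn(1I',0J')=(-1)^n\sgn(I',J')$. This proves \eqref{eqn:dL}. Proposition \ref{prop:derivative} then gives the formula for $\widehat P$.

On $\cX(\R)$ we have $\dd\log\overline\Delta_K=\dd\log\Delta_K$. By Lemma \ref{lem:aomoto}, $\Lambda(I;J)$ is locally a linear combination of iterated integrals of these forms, of length at most $n-1$. Integrate from a base point along a path that changes one matrix entry at a time. On each segment every $\Delta_K$ is an affine function of the parameter. The iterated integrals are therefore multiple polylogarithms in rational functions of the endpoint.
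\end{proof}

\subsection{Failure of closedness}
We separate the terms of $\dd\widehat P$ by monodromy. Fix $M_0\in\cX(\R)$. Put $\cA_0=\C$, and let $\cA_w$ be the space of holomorphic functions $f$ on the universal cover of $(\cX,M_0)$ such that
\[
\dd f=\sum_Kf_K\,\dd\log\Delta_K\qquad\text{with }f_K\in\cA_{w-1}.
\]
The minors are distinct irreducible polynomials. So there are loops $\gamma_K$ along which $\dd\log\Delta_K$ has period $2\pi\ii$ and the other $\dd\log\Delta_{K'}$ have period zero. Put $\var_K=\gamma_K^*-1$. By induction, $\var_K$ maps $\cA_w$ to $\cA_{w-1}$, and it annihilates $\cA_0$. For $f\in\cA_w$, the function $\var_{K_{w-1}}\cdots\var_{K_1}f$ thus has a differential with constant coefficients, and
\begin{equation}\label{eqn:var}
\var_{K_w}\cdots\var_{K_1}f=2\pi\ii\,\var_{K_{w-1}}\cdots\var_{K_1}f_{K_w}\in\C.
\end{equation}

\begin{lemma}\label{lem:var}
Let $\Lambda(S\mid I;J)$ have weight $w\geq1$. The germ at $M_0$ of its restriction to $\cX(\R)$ extends to an element $f\in\cA_w$, and $\var_{K_w}\cdots\var_{K_1}f\neq0$ for some $K_1,\ldots,K_w$.
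\end{lemma}

\begin{proof}
By Lemma \ref{lem:aomoto} and induction, the differential of the germ extends to a holomorphic form $\sum f_K\,\dd\log\Delta_K$ with $f_K\in\cA_{w-1}$. This form is closed on an open subset of $\cX(\R)$, hence everywhere. One of its primitives is the required extension.

For $w=1$ we have $\dd f=\pm2\,\dd\log\mathrm{cr}$, and the second assertion is clear. For $w\geq2$, the minors in the two sums of Lemma \ref{lem:aomoto} are pairwise distinct: those in the first sum contain one index from $I$, and those in the second contain $w$ of them. So the coefficient of each of these minors is, up to sign, a single period of weight $w-1$. The assertion follows from \eqref{eqn:var} by induction.
\end{proof}

\begin{theorem}\label{thm:notclosed}
Let $n=2k$ with $k\geq2$. Then $\dd\widehat P$ does not vanish identically on any nonempty open subset of $\cX(\R)$.
\end{theorem}

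\begin{proof}
Suppose that $\dd\widehat P=0$ near $M_0$, and let $\xi,\xi'$ be constant real vector fields. By \eqref{eqn:conj}, the expression $\overline\partial_{\xi'}\partial_\xi\LG_n$ is skew-symmetric in $\xi,\xi'$ at real points. By Proposition \ref{prop:derivative}, it is therefore a nonzero constant multiple of $\dd\widehat P(\xi',\xi)$. Computing it from \eqref{eqn:dL} and Lemma \ref{lem:aomoto} gives the identity of tensors
\begin{equation}\label{eqn:levi}
\sum_{I\cap K=\{i\}}\pm\Lambda(i\mid I\setminus i;K\setminus i)\,\dd\log\Delta_I\otimes\dd\log\Delta_K=0
\end{equation}
near $M_0$ in $\cX(\R)$. The sum is over ordered pairs of $n$-element sets with exactly one common index, and each pair occurs once.

The coefficients have weight $n-2$, and \eqref{eqn:levi} extends holomorphically to the universal cover. Put $I_0=\{0,1,\ldots,n-1\}$ and $K_0=\{0,n,\ldots,2n-2\}$. Apply to \eqref{eqn:levi} the $n-2$ variations given by Lemma \ref{lem:var} for the coefficient of $(I_0,K_0)$. We obtain constants $c_{IK}$ such that
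\begin{equation}\label{eqn:constant}
\sum c_{IK}\,\dd\log\Delta_I\otimes\dd\log\Delta_K=0,\qquad c_{I_0K_0}\neq0.
\end{equation}

To reach a contradiction, take two distinct hyperplanes $E_1,E_2$ in $(\C^n)^*$. Their intersection is nonzero because $n\geq3$. Choose generically
\[
\ell_0\in E_1\cap E_2,\qquad\ell_1,\ldots,\ell_{n-1}\in E_1,\qquad\ell_n,\ldots,\ell_{2n-2}\in E_2,\qquad\ell_m\in(\C^n)^*.
\]
By Rado's theorem \cite{Rad42}, generic vectors chosen from given subspaces are independent if, for every $p$, any $p$ of the subspaces span a space of dimension at least $p$. Hence $\Delta_{I_0}$ and $\Delta_{K_0}$ are the only minors that vanish.

Replace $\ell_1$ by $\ell_1+x\ell_m$ and $\ell_n$ by $\ell_n+y\ell_m$. Then $\Delta_{I_0}$ and $\Delta_{K_0}$ become nonzero multiples of $x$ and $y$, respectively, and the other minors stay nonzero near $x=y=0$. Evaluating \eqref{eqn:constant} on $(\partial/\partial x,\partial/\partial y)$ gives
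\[
\frac{c_{I_0K_0}}{xy}+O\Bigl(\frac1{|x|}+\frac1{|y|}\Bigr)=0.
\]
This forces $c_{I_0K_0}=0$, a contradiction.
\end{proof}

For $k=1$ the hyperplanes $E_1$ and $E_2$ meet only at the origin, and the last step is unavailable, as it must be. We end with the case that Theorem \ref{thm:sup} leaves undecided.

\begin{question}
For $n\geq3$, what is $\|\LG_n\|$, and how fast does $\|\cF_n\|$ grow with $N$?
\end{question}

\begin{thebibliography}{Ham00}
\bibitem[Aom82]{Aom82} K. Aomoto, \emph{Addition theorem of Abel type for hyper-logarithms}, Nagoya Math. J. \textbf{88} (1982), 55--71.
\bibitem[BBI18]{BBI18} M. Bucher, M. Burger and A. Iozzi, \emph{The bounded Borel class and 3-manifold groups}, Duke Math. J. \textbf{167} (2018); arXiv:1412.3428.
\bibitem[BD21]{BD21} F. Brown and C. Dupont, \emph{Single-valued integration and double copy}, J. Reine Angew. Math. \textbf{775} (2021); arXiv:1810.07682.
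\bibitem[Bro23]{Bro23} F. Brown, \emph{Bordifications of the moduli spaces of tropical curves and abelian varieties, and unstable cohomology of $\mathrm{GL}_g(\mathbf Z)$ and $\mathrm{SL}_g(\mathbf Z)$}, arXiv:2309.12753.
\bibitem[Fur63]{Fur63} H. Furstenberg, \emph{A Poisson formula for semi-simple Lie groups}, Ann. of Math. (2) \textbf{77} (1963), 335--386.
\bibitem[GM82]{GM82} I. M. Gelfand and R. D. MacPherson, \emph{Geometry in Grassmannians and a generalization of the dilogarithm}, Adv. Math. \textbf{44} (1982), 279--312.
\bibitem[Gon93]{Gon93} A. B. Goncharov, \emph{Explicit construction of characteristic classes}, Adv. Soviet Math. \textbf{16} (1993), 169--210.
\bibitem[Gon05]{Gon05} A. B. Goncharov, \emph{Polylogarithms, regulators, and Arakelov motivic complexes}, J. Amer. Math. Soc. \textbf{18} (2005), 1--60.
\bibitem[Gon13]{Gon13} A. B. Goncharov, \emph{A simple construction of Grassmannian polylogarithms}, Adv. Math. \textbf{241} (2013), 79--102.
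\bibitem[Ham00]{Ham00} N. Hamida, \emph{Description explicite du r\'egulateur de Borel}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 169--172.
\bibitem[Por26]{Por26} J.-L. Portner, \emph{Graph integrals, Feynman periods, and single-valued multiple zeta values}, arXiv:2607.25595.
\bibitem[Rad42]{Rad42} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. \textbf{13} (1942), 83--89.
\bibitem[Roj26]{Roj26} J. D. Rojas, \emph{On explicit formulas for Grassmannian polylogarithms and Gelfand-MacPherson forms}, arXiv:2610.35754.
\bibitem[Ros76]{Ros76} S. Rosset, \emph{A new proof of the Amitsur-Levitski identity}, Israel J. Math. \textbf{23} (1976), 187--188.
\end{thebibliography}
\end{document}
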